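\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\wt}{wt}

\title{The Koszul property of lattice simplices with large lattice length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Ehrhart ring of an $n$-dimensional lattice simplex is Koszul, over any field, when every edge has lattice length at least $n+3$. This is optimal up to an additive constant, since length $n-2$ does not even guarantee integral closedness. The result extends to all lattice polytopes having a regular triangulation with edges of length at least $n+3$. When the edges of such a triangulation have length at least $n-1+p$, we obtain Property $N_p$, with the bound conjectured by Song and Zhu.
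\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a lattice of rank $n\ge 1$, let $P\subseteq M_{\RR}$ be an $n$-dimensional lattice polytope, and let $K$ be a field. The \emph{lattice length} of a lattice segment is the number of its lattice points minus one, and $L(P)$ denotes the smallest lattice length of an edge of $P$. The Ehrhart ring of $P$ is the graded semigroup ring
\[
R(P)=\bigoplus_{k\ge 0}\ \bigoplus_{u\in kP\cap M}K\cdot\chi^{(u,k)}.
\]
It is the section ring of the polarized toric variety $(X,L)$ defined by $P$, and $L(P)$ is the smallest degree of $L$ on a torus-invariant curve.

The polytope $P$ is integrally closed, or equivalently $L$ is projectively normal, exactly when $R(P)$ is generated in degree one. There are two standard ways to strengthen this condition. The ring $R=R(P)$ is \emph{Koszul} if $\Tor_h^R(K,K)$ is concentrated in degree $h$ for every $h$. Here the case $h=1$ is integral closedness, and the case $h=2$ says that the ideal of $X$ is generated by quadrics. An integrally closed $P$ has \emph{Property $N_p$} if $\Tor_h^{\operatorname{Sym}R_1}(R,K)$ is concentrated in degree $h+1$ for $1\le h\le p$.

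\begin{problem}
How large must $L(P)$ be for $R(P)$ to be Koszul, or for $P$ to have Property $N_p$?
\end{problem}

For the second property, Song and Zhu have proposed an answer \cite[\S5]{SWZ26}.

\begin{conjecture}[Song--Zhu]\label{conj}
If $n\ge2$ and $L(P)\ge n-1+p$, then $P$ has Property $N_p$.
\end{conjecture}

For a dilation $P=sQ$ of a lattice polytope, Bruns, Gubeladze and Trung \cite{BGT} proved the Koszul property when $s\ge n$, and Hering, Schenck and Smith \cite{HSS} proved Property $N_p$ when $s\ge n-1+p$. These arguments use a root of $L$, which need not exist if one only knows that the edges are long. In that setting Gubeladze \cite{Gub} obtained integral closedness for $L(P)\ge 4n(n+1)$, and Haase and Hofmann \cite{HH} lowered the bound to $2n(n+1)$. Song, Wen and Zhu \cite{SWZ26} showed that $L(P)\ge n-1$ is enough for a simplex to be integrally closed. Song and Wen \cite{SW26} verified Conjecture \ref{conj} for a class of smooth toric varieties.

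Our main result is that four more units of length upgrade the theorem of Song, Wen and Zhu to the Koszul property.

\begin{theorem}\label{thm1}
Let $P$ be an $n$-dimensional lattice simplex with $L(P)\ge n+3$. Then $R(P)$ is Koszul.
\end{theorem}

\begin{corollary}
Let $L$ be an ample line bundle on a $\QQ$-factorial toric Fano $n$-fold of Picard number one. If $L$ has degree at least $n+3$ on every torus-invariant curve, then its section ring is Koszul. \qed
\end{corollary}

For $n\ge 3$ the bound cannot be lowered below $n-1$ (Remark \ref{sharp}); we do not determine the best constant. The proof only needs the edges at each vertex to be long on average, so some of them may be about half as long as \cite{SWZ26} requires.

\begin{theorem}\label{thm2}
Let $P=\Conv(u_0,\dots,u_n)$ be a lattice simplex, and let $l_{ij}$ be the lattice length of $[u_i,u_j]$. If
\[
L(P)\ge \frac n2+2\qquad\text{and}\qquad \sum_{j\ne i}\frac1{l_{ij}}\le 1-\frac{3}{L(P)}\quad\text{for all } i,
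\]
then $R(P)$ is Koszul.
\end{theorem}

The method also reaches beyond simplices. By a \emph{regular triangulation} of $P$ we mean a triangulation into lattice simplices whose maximal cells are the domains of linearity of a convex function. It need not use all lattice points of $P$.

\begin{theorem}\label{thm3}
Let $P$ be a lattice polytope of dimension $n\ge2$ with a regular triangulation all of whose edges have lattice length at least $\ell$.
\begin{enumerate}
\item If $\ell\ge n+3$, then $R(P)$ is Koszul.
\item If $p\ge1$ and $\ell\ge n-1+p$, then $P$ has Property $N_p$.
\end{enumerate}
\end{theorem}

Every polytope has a regular triangulation using only its vertices. So part (2) contains the theorem of \cite{HSS} on dilations, and it proves Conjecture \ref{conj} for all polytopes in which any two vertices are adjacent. We do not prove the conjecture for arbitrary polytopes.

Our starting point is the device from \cite{SWZ26} of rounding along the edges at a vertex with a large barycentric coordinate. We use it to prove a descent lemma: a homology class of high degree is a sum of multiples of elementary $1$-cycles. These cycles are analogues of the ones used by Bruns, Conca and R\"omer \cite{BCR} for Veronese rings. Each descent costs one unit of length, which accounts for the term $p$ in Theorem \ref{thm3}(2). For the Koszul property we show that this cost does not accumulate.

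\section{Preliminaries}
Until the proof of Theorem \ref{thm3}, $P=\Conv(u_0,\dots,u_n)$ is a simplex and $\ell$ is an integer with $2\le\ell\le L(P)$.

Identify $(M\oplus\ZZ)\otimes\QQ$ with $\QQ^{n+1}$ by sending $(u_i,1)$ to $\ell e_i$, and let $\Lambda$ be the image of $M\oplus\ZZ$. We order $\QQ^{n+1}$ coordinatewise and call $|x|=\sum_i x_i$ the \emph{mass} of $x$. Then $R=R(P)$ has the basis $\{\chi^x : x\in\Lambda,\ x\ge0\}$, and degree $k$ corresponds to mass $k\ell$. The lattice points of $P$ form the set
\[
V=\{m\in\Lambda: m\ge 0,\ |m|=\ell\}.
\]
Put $\varepsilon_{ij}=\ell/l_{ij}\le 1$. We have $t(e_i-e_j)\in\Lambda$ if and only if $t\in\ZZ\varepsilon_{ij}$. For $0\le w\le n$ let $\Lambda_w=\Lambda+\QQ e_w$. Since $\ell e_w\in\Lambda$,
\begin{equation}\label{eq:lat}
\Lambda=\{x\in\Lambda_w: |x|\in\ell\ZZ\},\qquad \Lambda_w\cap\QQ e_j=\ZZ\varepsilon_{wj}e_j\quad (j\ne w).
\end{equation}
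We fix a number $\nu$ such that
\begin{equation}\label{eq:nu}
\ell+\nu\ge n+1\qquad\text{and}\qquad\sum_{j\ne w}\varepsilon_{wj}\le\nu\quad\text{for all }w.
\end{equation}
The choice $\nu=n$ is always allowed. Given $w$, every $x\ge0$ can be written uniquely as
\begin{equation}\label{eq:dec}
x=x_we_w+\sum_{j\ne w}\beta_j\varepsilon_{wj}e_j+\gamma,\qquad \beta_j\in\ZZ_{\ge0},\quad \gamma_w=0,\quad 0\le\gamma_j<\varepsilon_{wj}.
\end{equation}
Note that $|\gamma|<\nu$.

Choose an integer $N\ge n+1$ with $\Lambda\subseteq G:=\frac1N\ZZ^{n+1}$. The ring $T=K[\chi^x: x\in G,\ x\ge0]$ is a polynomial ring in the variables $\chi^{e_i/N}$, and it contains $R$. Modules are graded by $G$. We call $G$-degrees \emph{weights}, write $E(x)$ for the part of $E$ of weight $x$, and define the mass of a homogeneous element to be the mass of its weight.

Let $D$ be a $G$-graded, graded-commutative differential graded $T$-algebra such that each $D_h$ is free of finite rank and
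\[
D_0=T,\qquad D_1=\bigoplus_{m\in V}T\cdot[m],\qquad \partial[m]=\chi^m.
\]
Two choices of $D$ will be used. Denote the cycles by $Z_h$ and the homology by $H_h$, and put
\[
H_h^{\ge q}=\bigoplus_{|x|\ge (h+1)\ell+q}H_h(x).
\]

\begin{definition}\label{def:step}
Let $m_0,m_1\in V$, and write $m_t=y+b_t$, where $y$ is their coordinatewise minimum. If $b_1=\varepsilon_{ij}e_j$ for some $i\ne j$, we call the cycle
\[
z=\chi^{b_1}[m_0]-\chi^{b_0}[m_1]\in Z_1
\]
a \emph{step} joining $m_0$ and $m_1$. Its weight is $m_0+\varepsilon_{ij}e_j$, and $|b_0|=|b_1|\le1$.
\end{definition}

For a tuple $\kappa=(\kappa_j)_{j\ne w}$ of nonnegative integers, put $\wt(\kappa)=\sum_j\kappa_j\varepsilon_{wj}$. Let $V_w\subseteq V$ be the set of points
\[
m(\kappa)=(\ell-\wt(\kappa))e_w+\sum_{j\ne w}\kappa_j\varepsilon_{wj}e_j,\qquad \wt(\kappa)\le\ell.
\]

\begin{lemma}\label{round}
Let $x\ge0$ satisfy $x_w\ge1$, and write it as in \eqref{eq:dec}.
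\begin{enumerate}
\item Suppose that $g\in\Lambda_w$ satisfies $0\le g\le\gamma$, $|g|\le\ell$ and $|\gamma-g|\le|x|-\ell$. Then $m\le x$ for some $m\in V$. If $g=0$, one can take $m\in V_w$.
\item Any two points of $\{m\in V_w: m\le x\}$ are joined by a sequence of steps inside this set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By assumption $|g|+\wt(\beta)\ge\ell-x_w$. Increase $\kappa$ from $0$ to $\beta$ one unit at a time, and stop as soon as $|g|+\wt(\kappa)\ge\ell-x_w$. Each increment is at most $1\le x_w$, so at that moment $|g|+\wt(\kappa)\le\ell$. The point $m=m(\kappa)+g-|g|e_w$ satisfies $0\le m\le x$, and it lies in $V$ by \eqref{eq:lat}.

(2) The set consists of the $m(\kappa)$ with $\kappa\le\beta$ and $\wt(\kappa)\in[\ell-x_w,\ell]$. Let $\kappa\neq\kappa'$ be two such tuples. If they are comparable, move one coordinate of $\kappa$ by one unit towards $\kappa'$. Otherwise choose $i,j$ with $\kappa_i<\kappa'_i$ and $\kappa_j>\kappa_j'$. If $\wt(\kappa)+\varepsilon_{wi}\le\ell$, raise $\kappa_i$ by one. If not, but $\wt(\kappa)-\varepsilon_{wj}\ge\ell-x_w$, lower $\kappa_j$ by one. If both inequalities fail, do both; this is allowed because
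\[
\ell-x_w\le\ell-\varepsilon_{wj}<\wt(\kappa)+\varepsilon_{wi}-\varepsilon_{wj}<\ell-x_w+\varepsilon_{wi}\le\ell.
\]
Each move decreases $\sum_k|\kappa_k-\kappa_k'|$, and each is a step in one of its two directions. For the last move, the direction is the one that raises the coordinate with the larger of $\varepsilon_{wi},\varepsilon_{wj}$.
\end{proof}

If $x\ge0$ and $|x|\ge\ell+\nu$, then some $x_w$ is at least $1$, and part (1) applies with $g=0$. Hence
\begin{equation}\label{eq:H0}
H_0^{\ge\nu}=0.
\end{equation}

\section{A Descent Lemma}
We begin with a diagram chase. Let $(C,d)$ be the minimal free resolution of $T/J$, where $J$ is a proper monomial ideal. On $C\otimes_TD$ we use the commuting operators $d\otimes1$ and $1\otimes\partial$, written $d$ and $\partial$.

\begin{lemma}\label{chase}
Let $f\in Z_h(x)\cap JD_h$ and $r\in\{1,2\}$. Suppose that $(C_{i+1}\otimes H_{h-i})(x)=0$ for all $i\ge r$. Then there are $f_1\in C_1\otimes D_h$ and $f_2\in C_2\otimes Z_{h-1}$ of weight $x$ with $df_1=f$ and $\partial f_1=df_2$. If $r=1$, one can take $f_2=0$.
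\end{lemma}

\begin{proof}
Choose $f_1$ with $df_1=f$. Each complex $C\otimes D_j$ is exact in positive degrees. So we can successively choose $f_{i+1}\in (C_{i+1}\otimes D_{h-i})(x)$ with $df_{i+1}=\partial f_i$, and only finitely many of them are nonzero. Suppose the last nonzero one is $f_{i+1}$ with $i\ge r$. It is a $\partial$-cycle, so $f_{i+1}=\partial g$ by assumption. Replacing $f_i$ by $f_i-dg$ and $f_{i+1}$ by $0$ preserves all the equations. Repeating this, we reach $f_i=0$ for all $i>r$.
\end{proof}

\begin{lemma}[Descent]\label{descent}
Let $h\ge1$ and $q\ge\nu$. Assume that $D_h$ is generated in mass $h\ell$, and that
\[
H_{h-1}^{\ge\ell+q-2}=0,\qquad H_j^{\ge\ell+q-3}=0\quad\text{for } j\le h-2 .
\]
Then for every $x\in G$ with $|x|\ge(h+1)\ell+q$ the following hold.
\begin{enumerate}
\item $Z_h(x)=\sum_w\chi^{e_w}Z_h(x-e_w)$.
\item $H_h(x)\subseteq\sum_z z\cdot H_{h-1}$, where $z$ runs over the steps.
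\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J=(\chi^{e_0},\dots,\chi^{e_n})$, which is resolved by a Koszul complex $C$. The coefficients of an element of $D_h(x)$ have mass at least $\ell+\nu\ge n+1$, so they lie in $J$. The module $C_{i+1}$ is generated in mass $i+1$. Therefore $(C_{i+1}\otimes H_{h-i})(x)$ only involves $H_{h-i}^{\ge i\ell+q-i-1}$, which vanishes for $i\ge1$. Now apply Lemma \ref{chase} with $r=1$.

(2) By (1) it is enough to treat $\chi^{e_w}f$ with $f\in Z_h(x-e_w)$. Consider the polynomial ring
\[
S=K\bigl[\chi^{e_w/N},\ \chi^{\varepsilon_{wj}e_j}\ (j\ne w)\bigr],
\]
over which $T$ is free. Let $J_0\subset S$ be the ideal spanned by the monomials of mass at least $\ell-1$. Put $J=J_0T$, and let $C$ be the minimal resolution of $T/J$. By \eqref{eq:dec}, $J$ contains all monomials of mass at least $\ell-1+\nu$. Hence $f\in JD_h$.

The variables of $S$ have mass at most $1$. Computing $\Tor^S(S/J_0,K)$ with the Koszul complex on these variables shows that $C_{i+1}$ is generated in mass less than $\ell+i$. So $(C_{i+1}\otimes H_{h-i})(x-e_w)$ only involves $H_{h-i}^{\ge(i-1)\ell+q-i-1}$, which vanishes for $i\ge2$. Let $f_1,f_2$ be given by Lemma \ref{chase} with $r=2$.

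The basis of $C_1$ corresponds to the minimal generators $\chi^a$ of $J_0$. For each of them, Lemma \ref{round}(1) gives $m\in V_w$ with $m\le a+e_w$. Sending that basis element to $\chi^{a+e_w-m}[m]$ defines a $T$-linear map $\phi\colon C_1\to D_1$ with $\partial\phi=\chi^{e_w}d$.

Let $c\in C_2$ be homogeneous of weight $b$. Then
\[
\phi(dc)=\sum_m\lambda_m\chi^{b+e_w-m}[m],\qquad \lambda_m\in K,
\]
where $m$ runs over the points of $V_w$ with $m\le b+e_w$. We have $\sum\lambda_m=0$, because $\partial\phi(dc)=0$. By Lemma \ref{round}(2), $\phi(dc)$ is a $T$-linear combination of steps.

Define $\Phi\colon C_1\otimes D\to D$ by $\Phi(c\otimes g)=\phi(c)g$. The Leibniz rule gives
\[
\partial\Phi(f_1)=\chi^{e_w}df_1-\Phi(\partial f_1)=\chi^{e_w}f-\Phi(df_2).
\]
Since $f_2\in C_2\otimes Z_{h-1}$, the last term lies in $\sum_z z\cdot Z_{h-1}$.
\end{proof}

\section{Proof of the Main Theorems}
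Theorems \ref{thm1} and \ref{thm2} are consequences of Proposition \ref{koszul}. Proposition \ref{np} gives the corresponding vanishing for syzygies. Both propositions apply to weights outside $\Lambda$, and this is what allows us to pass to triangulations.

Assume first that \eqref{eq:nu} holds with $\nu=\ell-3$; in particular $\ell\ge4$. By \eqref{eq:H0}, the maximal homogeneous ideal $\mathfrak m$ of $R$ is minimally generated by the $\chi^m$ with $m\in V$. Let $F$ be the minimal $\Lambda$-graded free resolution of $K$ over $R$. By the theorem of Gulliksen and Schoeller, Tate's acyclic closure of the residue field is minimal (see \cite[Theorem 6.3.5]{Avr}). Thus $F$ is a graded-commutative differential graded algebra, and we take
\[
D=F\otimes_RT,\qquad H_h=\Tor^R_h(K,T).
\]
For $u\in\Lambda$ we have $D(u)=F(u)$. Consequently
\begin{equation}\label{eq:exact}
D(u)\text{ is exact for all } u\in\Lambda\setminus\{0\}.
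\end{equation}

\begin{proposition}\label{koszul}
Suppose that \eqref{eq:nu} holds with $\nu=\ell-3$. Then $R$ is Koszul, and $H_h^{\ge\ell-2}=0$ for all $h$.
\end{proposition}

A product of $j$ steps can have mass $j\ell+j$. The key point is that it is a combination of cycles of mass at most $j\ell+1$.

\begin{definition}\label{def:short}
Let $j\ge1$. Suppose that $\theta\in Z_{j-1}(x)$, that $a_0,a_1\in G$ are nonnegative with $|a_0|=|a_1|\le1$, and that $x+a_0$ and $x+a_1$ are points of $\Lambda$ of mass $j\ell$. If $c_s\in D_j(x+a_s)$ satisfies $\partial c_s=\chi^{a_s}\theta$ for $s=0,1$, we call
\[
\zeta=\chi^{a_1}c_0-\chi^{a_0}c_1\in Z_j
\]
a \emph{short $j$-cycle}.
\end{definition}

A short $j$-cycle has mass at most $j\ell+1$, and every step is a short $1$-cycle.

\begin{lemma}\label{short}
If $H_{j-1}^{\ge\ell-2}=0$, then the product of a step and a short $j$-cycle is a $T$-linear combination of short $(j+1)$-cycles.
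\end{lemma}

\begin{proof}
Take $z$ and $\zeta$ as in Definitions \ref{def:step} and \ref{def:short}. The cycle $\chi^y\theta\in Z_{j-1}$ has mass at least $j\ell+\ell-2$, so $\chi^y\theta=\partial g$ for some $g\in D_j(x+y)$. For $s,t\in\{0,1\}$ we obtain cycles
\[
\theta_t=[m_t]\theta-\chi^{b_t}g\in Z_j(x+y+b_t),\qquad
\theta'_s=\chi^yc_s-\chi^{a_s}g\in Z_j(x+y+a_s).
\]
The weight $x+y+a_s+b_t$ lies in $\Lambda$ and has mass $(j+1)\ell$. By \eqref{eq:exact} there is an element $g_{st}\in D_{j+1}$ of this weight with $\partial g_{st}=\chi^{a_s}\theta_t$. Put $g'_{st}=g_{st}+[m_t]c_s$. Then
\[
\partial g'_{st}=\chi^{a_s}\theta_t+\chi^{y+b_t}c_s-\chi^{a_s}[m_t]\theta=\chi^{b_t}\theta'_s.
\]
Therefore
\[
\zeta_t=\chi^{a_1}g_{0t}-\chi^{a_0}g_{1t}\qquad\text{and}\qquad\zeta'_s=\chi^{b_1}g'_{s0}-\chi^{b_0}g'_{s1}
\]
are short $(j+1)$-cycles. Expanding $z\zeta$ and substituting $[m_t]c_s=g'_{st}-g_{st}$, we find
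\[
z\zeta=\chi^{a_1}\zeta'_0-\chi^{a_0}\zeta'_1-\chi^{b_1}\zeta_0+\chi^{b_0}\zeta_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{koszul}]
Consider the statements
\[
(A_h)\ \ F_h\text{ is generated in mass }h\ell;\qquad\qquad (B_h)\ \ H_h^{\ge\nu+1}=0,
\]
where $\nu+1=\ell-2$. We know $(A_1)$, and $(B_0)$ follows from \eqref{eq:H0}. Let $h\ge1$, and assume $(A_j)$ for $j\le h$ and $(B_j)$ for $j<h$. Since $\ell+\nu-3\ge\nu+1$, Lemma \ref{descent} applies with $q=\nu$ in each of the homological degrees $1,\dots,h$.

\emph{Step 1: proof of $(B_h)$.} Let $\xi\in H_h^{\ge\nu+1}$ be homogeneous. We claim that for each $1\le j\le h$, the class $\xi$ is a sum of homogeneous products $\zeta\eta$ of the same weight as $\xi$, with $\zeta$ a short $j$-cycle and $\eta\in H_{h-j}$. In any such product $\zeta$ has mass at most $j\ell+1$, so
\[
\eta\in H_{h-j}^{\ge\nu}.
\]
For $j=1$ the claim is Lemma \ref{descent}(2). Suppose it holds for some $j<h$. By Lemma \ref{descent}(2), each $\eta$ is a sum of products $z\eta'$ with $z$ a step and $\eta'\in H_{h-j-1}$. By Lemma \ref{short} and $(B_{j-1})$, the cycle $\zeta z=\pm z\zeta$ is a $T$-linear combination of short $(j+1)$-cycles. Moving the coefficients into $\eta'$ proves the claim for $j+1$.

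For $j=h$ we have $\eta\in H_0^{\ge\nu}=0$. Hence $\xi=0$.

\emph{Step 2: proof of $(A_{h+1})$.} Let $u\in\Lambda$ have mass at least $(h+2)\ell$, and let $f\in Z_h(u)$. By Lemma \ref{descent}(1) we have $f=\sum_w\chi^{e_w}f_w$ with $f_w\in Z_h(u-e_w)$. By $(B_h)$, we can write $f_w=\partial g_w$ with $g_w\in D_{h+1}(u-e_w)$.

The element $g=\sum_w\chi^{e_w}g_w$ lies in $D_{h+1}(u)=F_{h+1}(u)$, and its coefficients have no constant term. Thus $g\in\mathfrak mF_{h+1}$ and $f=\partial g\in\mathfrak m\,\partial F_{h+1}$. So $\partial F_{h+1}$ has no minimal generator of degree $h+2$ or more. Since $F$ is minimal, $(A_{h+1})$ follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Take $\ell=L(P)$. The hypotheses of Theorem \ref{thm2} are exactly \eqref{eq:nu} with $\nu=\ell-3$, and they hold when $\ell\ge n+3$. Apply Proposition \ref{koszul}.
\end{proof}

We record one more consequence. Let $\omega\subset R$ be the ideal spanned by the $\chi^u$ for which all coordinates of $u$ are positive.

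\begin{corollary}\label{omega}
If $L(P)\ge n+3$, then $\Tor_h^R(K,\omega)$ vanishes in degrees greater than $h+1$, for all $h$.
\end{corollary}

\begin{proof}
Take $\ell=L(P)$ and $c=(\frac1N,\dots,\frac1N)$, so that $|c|\le1$. Division by $\chi^c$ identifies $\omega$ with the $R$-module summand of $T$ having weights in $\Lambda-c$. Thus $\Tor_h^R(K,\omega)(u)=H_h(u-c)$ for $u\in\Lambda$. By Proposition \ref{koszul} this is zero when $|u|\ge(h+2)\ell$.
\end{proof}

We turn to syzygies. From now on $D$ is the Koszul complex over $T$ on the monomials $\chi^m$ with $m\in V$, and $\nu=n$.

\begin{proposition}\label{np}
Let $n\ge2$.
\begin{enumerate}
\item $H_h^{\ge n+h}=0$ for all $h\ge0$.
\item If $p\ge1$ and $\ell\ge n-1+p$, then $H_p(u)=0$ for all $u\in\Lambda$ with $|u|\ge(p+2)\ell$.
\end{enumerate}
\end{proposition}

Part (2) gains one unit over part (1). The gain comes from the arithmetic of the two-dimensional faces.

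\begin{lemma}\label{triangle}
Let $\delta=\varepsilon_{ij}$, and suppose that $\delta e_j\notin\Lambda_w$. For any $\gamma$ as in \eqref{eq:dec} there is $g\in\Lambda_w$ with $0\le g\le\gamma$ and $|\gamma-g|\le n-\delta$.
\end{lemma}

\begin{proof}
The hypothesis forces $w\notin\{i,j\}$. Put $\alpha=\varepsilon_{wi}$, $\alpha'=\varepsilon_{wj}$ and $\mu=\max(\alpha,\alpha')$. Among the finitely many $g\in\Lambda_w$ supported on $\{i,j\}$ with $0\le g\le\gamma$, choose one of largest mass, and put $\gamma'=\gamma-g$. It suffices to show that $\gamma'_i+\gamma'_j\le2-\delta$.

Let $r\ge2$ be the order of $\delta e_j$ modulo $\Lambda_w$. Since $\delta(e_i-e_j)\in\Lambda$, \eqref{eq:lat} shows that $\delta$ has order $r$ in both $\QQ/\alpha\ZZ$ and $\QQ/\alpha'\ZZ$. The points
\[
(k\delta\bmod\alpha)\,e_i+(-k\delta\bmod\alpha')\,e_j,\qquad 1\le k\le r-1,
\]
lie in $\Lambda_w$, and by the choice of $g$ none of them is $\le\gamma'$. Exactly $\lfloor r\gamma_i'/\alpha\rfloor$ of them have $i$-th coordinate at most $\gamma_i'$, and exactly $\lfloor r\gamma_j'/\alpha'\rfloor$ have $j$-th coordinate at most $\gamma_j'$. These two numbers therefore add up to at most $r-1$, which gives
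\[
\gamma_i'+\gamma_j'<\mu+\mu/r .
\]
Now $\delta$ is a multiple of $\mu/r$ different from $\mu$. If $\delta<\mu$, then $\mu+\mu/r\le2\mu-\delta\le2-\delta$. If $\delta>\mu$, then $\mu+\mu/r\le\delta\le2-\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{np}]
(1) The case $h=0$ is \eqref{eq:H0}. Suppose that $h\ge1$ and that (1) holds below $h$. Since $\ell\ge2$, Lemma \ref{descent} applies with $q=n-1+h$ and gives
\begin{equation}\label{eq:top}
H_h^{\ge n-1+h}\subseteq\sum_z z\cdot H_{h-1}.
\end{equation}
Steps have mass at most $\ell+1$, so $H_h^{\ge n+h}\subseteq\sum_z z\cdot H_{h-1}^{\ge n+h-1}=0$.

(2) Apply \eqref{eq:top} for $h=p,\dots,1$. It shows that $H_p(u)$ is spanned by classes $z_1\cdots z_p\chi^x$ with steps $z_k$. By Definition \ref{def:step} there are numbers $\delta_k=\varepsilon_{i_kj_k}$ such that
\[
x+\sum_k\delta_ke_{j_k}\in\Lambda,\qquad |x|\ge2\ell-\sum_k\delta_k\ge\ell+n-1 .
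\]
Choose $w$ with $x_w\ge1$, and write $x$ as in \eqref{eq:dec}. Note that $|\gamma|<n\le\ell$.

If every $\delta_ke_{j_k}$ lies in $\Lambda_w$, then $\gamma\in\Lambda_w$, and we put $g=\gamma$. Otherwise fix $k$ with $\delta_ke_{j_k}\notin\Lambda_w$. Lemma \ref{triangle} then provides $g$ with
\[
|\gamma-g|\le n-\delta_k\le\ell-(p-1)-\delta_k\le|x|-\ell.
\]
In both cases Lemma \ref{round}(1) shows that $\chi^x$ is a boundary, so the class vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume that $\ell$ is an integer. Let $\Lambda=M\oplus\ZZ$, let $\mathcal C$ be the cone over $P\times\{1\}$, and put $R=R(P)$. For a simplex $\tau$ of the triangulation, let $\mathcal C_\tau$ be the cone over $\tau$. By regularity there are linear functions $\psi_\sigma$, one for each maximal simplex $\sigma$, such that $\psi=\max_\sigma\psi_\sigma$ agrees with $\psi_\sigma$ on $\mathcal C$ precisely at the points of $\mathcal C_\sigma$. For $y,y'\in\mathcal C$ we have $\psi(y+y')\le\psi(y)+\psi(y')$, with equality if and only if $y$ and $y'$ lie in a common $\mathcal C_\sigma$.

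(1) We use the degeneration given by $\psi$ (cf.\ \cite[Chapter 8]{Stu}) and an induction in the style of Koszul filtrations \cite{CTV}. Let $A$ have the same basis as $R$, with $\chi^y\chi^{y'}=\chi^{y+y'}$ if $y,y'$ lie in a common $\mathcal C_\sigma$, and $\chi^y\chi^{y'}=0$ otherwise. Filter the normalized bar complex of $R$ by giving $\chi^{y_1}\otimes\dots\otimes\chi^{y_h}$ the level $\sum_k\psi(y_k)$. The filtration is finite in each degree, and the associated graded complex is the bar complex of $A$. So it suffices to prove that $A$ is Koszul.

For a graded $A$-module $E$, let $t_h(E)$ be the top degree of $\Tor_h^A(K,E)$. Each Ehrhart ring $R(\tau)$ is a quotient of $A$, including $R(\emptyset)=K$. We prove by induction on $h$ that $t_h(R(\tau))\le h$ for all $\tau$. This is clear for $h=0$. Assume it in homological degrees up to $h$.

For $\rho\neq\emptyset$, let $\omega_\rho\subset R(\rho)$ be the ideal spanned by the monomials in the relative interior of $\mathcal C_\rho$. It has a free $R(\rho)$-resolution whose $i$-th term is generated in degrees at most $i+1$. This is Corollary \ref{omega} if $\dim\rho\ge1$, and it is trivial if $\rho$ is a point. Therefore
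\[
t_h(\omega_\rho)\le\max_{0\le i\le h}\bigl(t_{h-i}(R(\rho))+i+1\bigr)\le h+1.
\]
List the simplices $\rho\not\subseteq\tau$ in order of decreasing dimension. This gives a filtration of $\ker(A\to R(\tau))$ by ideals, with successive quotients $\omega_\rho$. Hence $t_{h+1}(R(\tau))\le h+1$, which completes the induction. The case $\tau=\emptyset$ says that $A$ is Koszul.

(2) Since $\ell\ge n$, each maximal simplex is integrally closed by \eqref{eq:H0}, and so is $P$. Let $V$ now denote the set of lattice points of $P\times\{1\}$. Fix $1\le h\le p$ and a point $u\in\Lambda$ of degree at least $h+2$. The weight $u$ part of $\Tor^{\operatorname{Sym}R_1}(R,K)$ is the homology of a Koszul complex $\mathcal K$. Its basis consists of the subsets $I\subseteq V$ with $y_I:=u-\sum_{m\in I}m\in\mathcal C$. We must show that $H_h(\mathcal K)=0$.

For a maximal simplex $\sigma$ and a rational vector $x$, let $D^\sigma(x)$ be the complex $D(x)$ of Proposition \ref{np} for $\sigma$, with $N$ sufficiently divisible. Its basis consists of the subsets $I\subseteq V\cap\mathcal C_\sigma$ with $x-\sum_{m\in I}m\in\mathcal C_\sigma$.

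Choose a rational point $c$ in the interior of $\mathcal C$ such that $0<|\lambda(c)|<1$ for every primitive integral linear form $\lambda$ defining a facet of some $\mathcal C_\sigma$. If $y\in\Lambda$ and $y+c\in\mathcal C_\sigma$, then $y+c$ is interior to $\mathcal C_\sigma$, and $y\in\mathcal C_\sigma$. In particular there are inclusions of complexes
\[
D^\sigma(u+c)\subseteq D^\sigma(u)\subseteq\mathcal K.
\]
By Proposition \ref{np}(2), every $h$-cycle of $D^\sigma(u+c)$ is a boundary in $\mathcal K$.

Give the basis element $I$ the level $\psi(y_I+c)+\sum_{m\in I}\psi(m)$. Removing an element $m$ from $I$ does not raise the level. It preserves the level exactly when $m$ lies in the unique cone $\mathcal C_\sigma$ containing $y_I+c$. So the associated graded complex of $\mathcal K$ is the direct sum, over all $\sigma$ and all $I'\subseteq V\setminus\mathcal C_\sigma$, of the complexes
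\[
D^\sigma\Bigl(u+c-\sum_{m\in I'}m\Bigr),\quad\text{shifted up by } r=\#I' .
\]
If $r\ge1$, the contribution of such a summand to $H_h$ lies in $H_{h-r}^{\ge\ell}$. It vanishes by Proposition \ref{np}(1), because $\ell\ge n+h-r$.

Thus we can lower the top level of any $h$-cycle of $\mathcal K$ by subtracting a boundary and cycles of the complexes $D^\sigma(u+c)$. The latter are boundaries as well. There are only finitely many levels, so $H_h(\mathcal K)=0$.
\end{proof}

\begin{remark}\label{sharp}
The following classical example (cf.\ \cite{EW}) gives the lower bound mentioned in the introduction. Let $n\ge3$, let $v_1,\dots,v_n$ be a basis of $M$, and put
\[
Q=\Conv\bigl(0,v_1,\dots,v_{n-1},\ v_1+\dots+v_{n-1}+(n-1)v_n\bigr).
\]
The dilation $sQ$ contains a lattice point with last coordinate $1$ if and only if $s\ge n-2+\frac1{n-1}$. So for $P=(n-2)Q$ we have $L(P)=n-2$, and $R(P)$ is not generated in degree one.
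\end{remark}

\section{Some Open Problems}
For $n\ge3$, Theorem \ref{thm1} and Remark \ref{sharp} leave only the four values $n-1\le L(P)\le n+2$ undecided.

\begin{problem}
Let $P$ be a lattice simplex of dimension $n\ge3$ with $L(P)\ge n-1$. Is $R(P)$ Koszul?
\end{problem}

In our proof, rounding costs $n$ units of length, the short cycle carried along in Step 1 costs one, and Lemma \ref{short} costs two. Lemma \ref{triangle} suggests that the arithmetic of the edge lengths may recover part of this loss.

The descent lemma relies on each vertex being joined to all the others by long segments. A polytope with long edges need not have a triangulation with long edges, as a rectangle with coprime side lengths $\ell$ and $\ell+1$ shows. For this reason our method does not settle Conjecture \ref{conj} in general, nor the following question.

\begin{problem}
Is there an absolute constant $c$ such that $R(P)$ is Koszul for every $n$-dimensional lattice polytope with $L(P)\ge n+c$?
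\end{problem}

\begin{thebibliography}{SWZ26}

\bibitem[Avr98]{Avr} L.~L. Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem[BCR11]{BCR} W.~Bruns, A.~Conca and T.~R\"omer, \emph{Koszul homology and syzygies of Veronese subalgebras}, Math. Ann. 351 (2011), 761--779.

\bibitem[BGT97]{BGT} W.~Bruns, J.~Gubeladze and N.~V. Trung, \emph{Normal polytopes, triangulations, and Koszul algebras}, J. Reine Angew. Math. 485 (1997), 123--160.

\bibitem[CTV01]{CTV} A.~Conca, N.~V. Trung and G.~Valla, \emph{Koszul property for points in projective spaces}, Math. Scand. 89 (2001), 201--216.

\bibitem[EW91]{EW} G.~Ewald and U.~Wessels, \emph{On the ampleness of invertible sheaves in complete projective toric varieties}, Results Math. 19 (1991), 275--278.

\bibitem[Gub12]{Gub} J.~Gubeladze, \emph{Convex normality of rational polytopes with long edges}, Adv. Math. 230 (2012), 372--389.

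\bibitem[HH14]{HH} C.~Haase and J.~Hofmann, \emph{Convex-normal (pairs of) polytopes}, arXiv:1410.6430.

\bibitem[HSS06]{HSS} M.~Hering, H.~Schenck and G.~G. Smith, \emph{Syzygies, multigraded regularity and toric varieties}, Compos. Math. 142 (2006), 1499--1506.

\bibitem[SW26]{SW26} L.~Song and H.~Wen, \emph{On Property $N_p$ of line bundles on smooth projective toric varieties}, arXiv:2606.30160.

\bibitem[SWZ26]{SWZ26} L.~Song, H.~Wen and Z.~Zhu, \emph{The integral closedness of lattice simplices with large lattice length}, arXiv preprint, June 2026.

\bibitem[Stu96]{Stu} B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, Univ. Lecture Ser. 8, Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
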